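# A short proof of the characterization of box-TDI polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chervet, Grappe and Robert proved that a rational polyhedron is box-totally dual integral if and only if it is principally box-integer, and if and only if the affine hulls of its faces are described by equimodular, or totally unimodular, matrices. We prove their theorem by one cycle of short implications, using only basic linear programming and Cramer's rule. No theorem on total dual integrality or integer polyhedra is assumed. Two theorems of Cook and the polarity theorem for box-integer cones follow from the same argument.

## 1. The theorem

All polyhedra, matrices and linear systems are rational. Faces are nonempty, and $\operatorname{lin}F$ is the linear space parallel to the affine hull $\operatorname{aff}F$. We write $[\ell,u]=\{x:\ell\le x\le u\}$ and $e_j$ for the $j$th unit vector. Floors and ceilings are taken coordinatewise.

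A polyhedron $P\subseteq\mathbb R^n$ is

- *integer* if each of its faces contains an integer point;
- *box-integer* if $P\cap[\ell,u]$ is integer for all $\ell,u\in\mathbb Z^n$;
- *principally box-integer* if $kP$ is box-integer for every positive integer $k$ for which $kP$ is integer.

A system $Ax\le b$ is *totally dual integral* (TDI) if the dual of $\max\{w^\top x:Ax\le b\}$ has an integer optimal solution whenever $w$ is integer and the optimum is finite. It is *box-TDI* if $Ax\le b,\ \ell\le x\le u$ is TDI for all rational $\ell,u$. A polyhedron is *box-TDI* if some box-TDI system describes it.

A matrix is *totally unimodular* (TU) if all its minors are $0$ or $\pm1$. It is *equimodular* if it has full row rank and its nonzero maximal minors all have the same absolute value. A full row rank matrix $M$ is *face-defining* for a face $F$ if $\operatorname{aff}F=\{x:Mx=d\}$ for some $d$, that is, if $\ker M=\operatorname{lin}F$. Matrices without rows or columns are allowed, and the empty determinant is $1$.

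**Theorem.** *For a polyhedron $P$, the following are equivalent.*

1. *$P$ is principally box-integer.*
2. *$P$ is box-TDI.*
3. *Every face-defining matrix of $P$ is equimodular.*
4. *Every face of $P$ has an equimodular face-defining matrix.*
5. *Every face of $P$ has a TU face-defining matrix.*
6. *For every face $F$ of $P$, some basis of $\operatorname{lin}F$ forms a TU matrix.*
7. *Every TDI system describing $P$ is box-TDI.*

The polyhedron need not be bounded, pointed, full-dimensional or integer.

### Previous work

The equivalence of (1)–(6) is the main result of Chervet, Grappe and Robert [2, Theorem 1.4 and Corollary 5.4]. Our statement numbers and comparisons refer to the April 2018 version of that paper. The implication (2)⇒(7) is due to Cook [3]. See [8] for a survey of the area and [1] for a recent application of both results.

I know of no proof of the equivalence of (1)–(6) other than that of Chervet, Grappe and Robert. It passes through more than a dozen intermediate statements, in four stages.

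- It determines how box-integrality behaves under dilation, translation and the lifting $P\mapsto\{(y,z)\ge0:y-z\in P\}$.
- It treats affine spaces using theorems of Heller [6] and of Veinott and Dantzig [10].
- It reduces both principal box-integrality and box-TDIness to minimal tangent cones.
- It proves a four-way equivalence for a cone and its polar. This uses the lifting, Cook's theorem (2)⇒(7), the existence of TDI descriptions [5], and the Edmonds–Giles integrality theorem [4].

### What is new

The statements are known, and the contribution is the proof. It rests on two observations.

First, condition (6), which [2] derives last as a consequence of polarity, gives dual integrality directly. Intersect a normal cone of $P$ with an integer box and take a vertex $c$. A TU basis for the face of $P$ on which $c$ is maximized then supplies a TU system that determines $c$. This is the only lemma we need.

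Second, the implications can be arranged in the cycle
$$(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(6)\Rightarrow(7)\Rightarrow(2)\Rightarrow(1),$$
with (4)⇔(5) obtained on the way. This replaces a chain of equivalences that each have to be proved in both directions.

The theory of dilations, the lifting, the reductions to minimal tangent cones and the polarity theorem all drop out. Cook's theorem becomes a consequence instead of an ingredient.

Several short arguments below are borrowed, and are written out in full. Dilating around a relative interior point (Step 1) is taken from [2, Lemma 4.12]. The determinant computations (Steps 1 and 2) are classical; see [6]. Rounding within a normal cone (Step 3) is Cook's idea [3]. The scaling in Step 4 is due to Giles and Pulleyblank [5]. Step 5 adapts the integrality argument of Hoffman [7] and of Edmonds and Giles [4].

## 2. Background from linear programming

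We use linear programming duality, the existence of basic optimal solutions, and the following textbook facts [9, Chapters 7 and 8].

- A polyhedral cone is generated by finitely many vectors.
- A polyhedron has finitely many faces, and each has a rational point in its relative interior.
- Every face of a polytope contains a vertex, and every vertex is the unique maximizer of some integer objective.

For $x\in P$, the *normal cone* at $x$ is
$$N(x)=\{c: c^\top z\le c^\top x\text{ for all }z\in P\}.$$

For $P=\{x:Ax\le b\}$, box-TDIness concerns the pair of programs
$$\max\{w^\top x: x\in P\cap[\ell,u]\}=\min\{b^\top y+u^\top r-\ell^\top s:\ A^\top y+r-s=w,\ \ y,r,s\ge0\}.\tag{LP}$$
The gap between two feasible solutions is $y^\top(b-Ax)+r^\top(u-x)+s^\top(x-\ell)$. So they are both optimal if and only if
$$b^\top y=(A^\top y)^\top x,\qquad r_j>0\Rightarrow x_j=u_j,\qquad s_j>0\Rightarrow x_j=\ell_j.\tag{CS}$$
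In that case $A^\top y\in N(x)$, because $(A^\top y)^\top z\le b^\top y$ for all $z\in P$.

## 3. The proof

**Lemma.** *If $P$ satisfies (6), then $N(x)$ is box-integer for every $x\in P$.*

*Proof.* The cone $\mathbb R_{\ge0}(P-x)$ is polyhedral, since it is defined by the homogeneous versions of the inequalities tight at $x$. Let $G$ be a finite set generating it, scaled so that $x+g\in P$ for all $g\in G$. Then
$$N(x)=\{c:g^\top c\le0\text{ for all }g\in G\}.$$

Let $c$ be a vertex of the intersection of $N(x)$ with an integer box, and suppose that $J=\{j:c_j\notin\mathbb Z\}$ is nonempty. Let $F$ be the face of $P$ on which $c$ is maximized, so $x\in F$. Let $T$ be a TU matrix whose rows form a basis of $\operatorname{lin}F$, and let $T_J$ consist of its columns indexed by $J$.

The columns of $T_J$ are linearly independent. Indeed, suppose that $Th=0$ and that $h$ vanishes outside $J$. If $g\in G$ and $g^\top c=0$, then $x+g\in F$, so $g\in\operatorname{lin}F$ and $g^\top h=0$. Also, no box constraint with index in $J$ is tight at $c$. Thus $h$ is orthogonal to all constraints tight at the vertex $c$, and so $h=0$.

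Since $z\mapsto c^\top z$ is constant on $F$, we have $Tc=0$. As $c$ is integer outside $J$, the vector $T_Jc_J$ is integer. But $T_J$ has a $|J|\times|J|$ submatrix of determinant $\pm1$, so $c_J$ is integer by Cramer's rule. This is a contradiction. ∎

### Step 1: (1)⇒(3)

Let $M$ be face-defining for a face $F$. Let $D$ be a nonsingular maximal square submatrix of $M$, with column set $J$. It suffices to show that $D^{-1}M$ is integer for every such $D$. For then, given two such submatrices $D$ and $D'$, both $\det(D^{-1}D')$ and its reciprocal are integers, so $|\det D|=|\det D'|$.

The columns of $D^{-1}M$ indexed by $J$ are unit vectors. Fix $j\notin J$, and define $h$ by
$$h_J=D^{-1}Me_j,\qquad h_j=-1,\qquad h_i=0\ \text{ otherwise}.$$
Then $h\in\ker M=\operatorname{lin}F$, and we must show that $h$ is integer.

Take a rational point $p$ in the relative interior of $F$. Choose a positive integer $k$ that clears the denominators of $p$ and of one rational point in each face of $P$, and is so large that $p+h/k\in F$. Then $kP$ is integer, hence box-integer by (1). The point $x=kp+h$ lies in $kF$ and is integer outside $J$.

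The set $kF\cap[\lfloor x\rfloor,\lceil x\rceil]$ is a face of the integer polytope $kP\cap[\lfloor x\rfloor,\lceil x\rceil]$, so it contains an integer point $z$. The vector $z-x$ lies in $\ker M$ and vanishes outside $J$. Since $D$ is nonsingular, $z=x$. Hence $h=z-kp$ is integer.

### Step 2: (3)⇒(4)⇔(5) and (4)⇒(6)

The implications (3)⇒(4) and (5)⇒(4) are immediate. Let $M$ be an equimodular face-defining matrix for $F$, and let $D$ be a nonsingular maximal square submatrix. After permuting coordinates, $D^{-1}M=\begin{pmatrix}I&E\end{pmatrix}$, and all maximal minors of this matrix are $0$ or $\pm1$. Every minor of $E$ is, up to sign, one of these maximal minors. Hence $E$ is TU, and so are
$$\begin{pmatrix}I&E\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-E^\top&I\end{pmatrix}.$$
The first matrix is face-defining for $F$, which gives (5). The rows of the second form a basis of the kernel $\operatorname{lin}F$ of the first, which gives (6).

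### Step 3: (6)⇒(7)

Let $Ax\le b$ be a TDI system describing $P$. Let $w$ be integer and $\ell,u$ rational, and let $x$ and $(y^0,r^0,s^0)$ be optimal in (LP). Then $c^0=A^\top y^0\in N(x)$. By the Lemma, the nonempty polytope $N(x)\cap[\lfloor c^0\rfloor,\lceil c^0\rceil]$ contains an integer point $c$.

Since $Ax\le b$ is TDI and $c\in N(x)$, there is an integer $y\ge0$ with $A^\top y=c$ and $b^\top y=c^\top x$. Let $r=\max(w-c,0)$ and $s=\max(c-w,0)$. Then $(y,r,s)$ is an integer feasible solution of the dual in (LP).

In each coordinate, the integer vector $r-s=w-c$ differs from $r^0-s^0=w-c^0$ by less than $1$. So $r_j>0$ implies $r^0_j>0$, hence $x_j=u_j$. Likewise $s_j>0$ implies $s^0_j>0$, hence $x_j=\ell_j$. By (CS), $(y,r,s)$ is optimal.

### Step 4: (7)⇒(2)

We need only one TDI system describing $P$. Write $P=\{x:Ax\le b\}$ with $A$ integer, and let $\Delta$ be a positive common multiple of the nonzero minors of $A$. For an integer objective with finite optimum, take a basic optimal dual solution $y$. By Cramer's rule $\Delta y$ is integer, and it is an optimal dual solution for the system $(A/\Delta)x\le b/\Delta$. That system is therefore TDI.

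### Step 5: (2)⇒(1)

Let $Ax\le b$ be a box-TDI system describing $P$, and suppose that $kP$ is integer. Multiplying $b,\ell,u$ by $k$ does not change the optimal dual solutions in (LP), so $Ax\le kb$ is also box-TDI. We may therefore assume that $k=1$.

Let $\ell,u$ be integer and let $x$ be a vertex of $Q=P\cap[\ell,u]$. Suppose that $x$ maximizes an integer objective $w$ over $Q$, and take an integer optimal dual solution $(y,r,s)$. The vector $c=A^\top y=w-r+s$ is integer and lies in $N(x)$. The face of $P$ on which $c$ is maximized contains an integer point, so $c^\top x\in\mathbb Z$. By (CS),
$$w^\top x=c^\top x+u^\top r-\ell^\top s\in\mathbb Z.$$

Now choose an integer $w$ whose unique maximizer over $Q$ is $x$. Since $Q$ has finitely many vertices, we can replace $w$ by a large multiple so that $x$ also maximizes every $w+e_j$. Then
$$x_j=(w+e_j)^\top x-w^\top x\in\mathbb Z\qquad\text{for all }j.$$
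Thus $Q$ is integer. This closes the cycle and proves the Theorem. ∎

## 4. By-products

The companion results in [2] and Cook's characterization follow at once.

**Corollary 1** ([2, Lemma 5.3]). *Let $C=\{x:Ax\le0\}$, and let $C^*$ be its polar cone. If one of $C$ and $C^*$ is box-integer or box-TDI, then both cones have both properties.*

*Proof.* Every face of $C$ contains $0$, and $kC=C$ for all $k>0$. So for $C$, and likewise for $C^*$, box-integrality is condition (1) and is equivalent to box-TDIness. If $C$ is box-integer, then it satisfies (6), and $C^*=N(0)$ is box-integer by the Lemma. The converse follows from $C^{**}=C$. ∎

**Corollary 2** ([2, Corollary 5.4]). *$P$ is box-TDI if and only if, for each face $F$, some basis of $\operatorname{lin}F$ forms the rows of an equimodular matrix. In that case every basis does.*

*Proof.* A change of basis multiplies all maximal minors by the same nonzero number. A TU matrix of full row rank is equimodular. Conversely, as in Step 2, an equimodular matrix $M$ has the same row space as the TU matrix $D^{-1}M$. Now apply (2)⇔(6). ∎

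**Corollary 3** (Cook [3]; see [9, Theorem 22.9]). *$P$ is box-TDI if and only if, for all $x\in P$ and $c^0\in N(x)$, there is an integer $c\in N(x)$ with $\lfloor c^0\rfloor\le c\le\lceil c^0\rceil$.*

*Proof.* Necessity follows from (2)⇒(6) and the Lemma. For sufficiency, this rounding property is the only consequence of (6) used in Step 3, so Steps 3 and 4 give (2). ∎
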